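# The thirty elliptic fibrations of the K3 surface of discriminant 8, without glue codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bertin and Lecacheux that the modular surface of $\Gamma_1(8)$ has exactly 30 elliptic fibrations with section, including their reducible fibres and Mordell–Weil groups. The lattice computations of the original proof are replaced by a closed formula for the torsion. The formula comes from taking a second orthogonal complement inside a Niemeier lattice.

## 1. Introduction

Let $Y_2$ be the complex K3 surface birational to
$$X+\frac1X+Y+\frac1Y+Z+\frac1Z=2.$$
Bertin showed that it has Picard number 20 and transcendental lattice $T=\langle2\rangle\oplus\langle4\rangle$ (see [BL, §1]; the appendix contains a verification). By a *fibration* we mean an elliptic fibration with a section. Two fibrations are *isomorphic* if they differ by automorphisms of $Y_2$ and of $\mathbb P^1$.

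**Theorem 1** (Bertin–Lecacheux). *Up to isomorphism, $Y_2$ has exactly 30 fibrations. Their reducible fibres, Mordell–Weil ranks and torsion groups are those of Table 1. There are 14 of rank 0, 13 of rank 1 and 3 of rank 2.*

### Previous work

The simplest proof I know of is the original one [BL]. It follows the Kneser–Nishiyama method [Nis], embedding $D_5\oplus A_1$ into Niemeier lattices, and it uses:

- Nishiyama's tables of primitive embeddings;
- a 21-item list of orthogonal complements, most with explicit bases and dual vectors;
- generators for the glue codes of eleven Niemeier lattices;
- fifteen separate torsion computations in positive rank, and a further argument in rank 0.

The method classifies lattices. Braun, Kimura and Watari [BKW] showed that for $Y_2$ this is the same as classifying fibrations up to isomorphism, and Festi and Veniani [FV] gave the general statement. Later work on similar surfaces [B+, BL2] still finds the torsion one fibration at a time.

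The lattices in question are also the even sublattices of the rank 18 lattices of determinant 2, which are tabulated in [CS, Ch. 15]. Quoting that table would only move the difficulty, and we do not use it.

### What is new

We keep the Kneser–Nishiyama framework and Niemeier's theorem, and remove all four ingredients listed above.

Let $Q$ be the root lattice of the Niemeier lattice. Let $C$ be its component containing $D_5$, and $C'$ its component containing $A_1$. Throughout, $C'=C$ means the same component, not just an isomorphic one. The triple $(Q,C,C')$ determines the fibration, and the root lattice $R$ of the reducible fibres is read off from it (§3). The main new statement is the following rule.

**Theorem 2.** *Let $G$ be the torsion subgroup of the Mordell–Weil group.*

**(a)** *If $C'$ is not of type $A$, then $|G|^2=\det R/\delta$, where*
$$\delta=\begin{cases}6&\text{if } C\cong E_6,\\ 2&\text{if } C'=C\cong E_7\text{ or }E_8,\\ 8&\text{otherwise.}\end{cases}$$

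**(b)** *If $C'$ is of type $A$, then $G=0$.*

**(c)** *If $Q$ has a component of type $A$, then $G$ is cyclic. Otherwise $G$ is elementary abelian.*

The idea behind (a) is to study the orthogonal complement of $R$ in the Niemeier lattice instead of the primitive closure of $R$. The two have the same determinant. The complement has rank at most 7, and it turns out to be one of the four root lattices $D_5A_1$, $D_6A_1$, $E_6A_1$, $E_7$.

## 2. Standard facts

From now on lattices are even and positive definite. We write $q_L\colon L^*/L\to\mathbb Q/2\mathbb Z$ for the discriminant form of $L$. A root is a vector of norm 2, and juxtaposition denotes orthogonal sum. We put $D_3=A_3$, $D_2=A_1^2$ and $D_1=D_0=A_0=A_{-1}=0$.

**(F1) Frames.** Let a K3 surface have Picard number 20 and transcendental lattice $T$. The *frame* $W$ of a fibration is the orthogonal complement of the fibre and the zero section in the Néron–Severi lattice, with the sign reversed. Let $R\subset W$ be the span of the roots. The components of $R$ are the Dynkin types of the reducible fibres, and the Mordell–Weil group is $W/R$ [SS].

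If $O(q_T)=\{\pm1\}$, taking frames gives a bijection from isomorphism classes of fibrations to isometry classes of lattices $W$ of rank 18 with $q_W\cong q_T$. This is a general consequence of the Torelli theorem ([BKW], [FV, §2.3]).

**(F2) Discriminant forms** [Nik, Props. 1.4.1, 1.6.1]. Even overlattices of $L$ correspond to subgroups of $L^*/L$ on which $q_L$ vanishes. Two lattices $L,L'$ are each other's orthogonal complements in some even unimodular lattice if and only if $q_L\cong-q_{L'}$. In that case $\det L=\det L'$.

**(F3) Root systems** [Bou]. The Weyl group of an irreducible root lattice $K$ is transitive on its roots and on its bases of simple roots. The roots orthogonal to a given root span a lattice $K^\circ$, where
$$A_n^\circ=A_{n-2},\quad D_n^\circ=A_1D_{n-2},\quad E_6^\circ=A_5,\quad E_7^\circ=D_6,\quad E_8^\circ=E_7.$$
The formula for $D_n$ also holds for $n=2,3$. For any root system $\Phi$ and subspace $V$, a base of $\Phi\cap V$ extends to a base of $\Phi$ [Bou, VI.1.7, Prop. 24].

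**(F4) Minimal norms** [CS, Ch. 4]. The nonzero classes of $K^*/K$ have minimal norm $i(n+1-i)/(n+1)$ with $1\le i\le n$ for $A_n$; $1$ or $n/4$ for $D_n$; $4/3$ for $E_6$; and $3/2$ for $E_7$. We only use that all these numbers are at most $(\operatorname{rk}K+1)/4$.

**(F5) Niemeier's theorem** ([Nie], [CS, Table 16.1]). An even unimodular lattice $N$ of rank 24, called a Niemeier lattice, is determined by its root lattice $Q$. Those $Q$ that have a component $D_n$ with $n\ge5$, or $E_n$, are
$$D_{24},\quad D_{16}E_8,\quad E_8^3,\quad D_{12}^2,\quad D_{10}E_7^2,\quad D_8^3,\quad E_6^4,\quad D_6^4,\tag{1}$$
$$A_{17}E_7,\quad A_{15}D_9,\quad A_{11}D_7E_6,\quad A_9^2D_6,\quad A_7^2D_5^2.\tag{2}$$
In these cases $O(N)$ induces every type-preserving permutation of the components. Indeed, the same table gives the orders of the induced permutation groups $G_2$ as $1,1,6,2,2,6,24,24$ and $1,1,1,2,4$.

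## 3. The thirty fibrations

**Lemma 3.** *Isomorphism classes of fibrations on $Y_2$ correspond bijectively to isometry classes of the lattices $W=M^\perp\subset N$, where $N$ is a Niemeier lattice and $M\subset N$ is a sublattice isometric to $D_5A_1$. Every such $M$ is primitive.*

*Proof.* The group $T^*/T$ has orthogonal generators $a,b$ of orders $2,4$. On its nonzero elements
$$a,\quad \pm b,\quad 2b,\quad a\pm b,\quad a+2b$$
the form $q_T$ takes the values $\frac12,\frac14,1,\frac34,\frac32$. An isometry must therefore fix $a$ and send $b$ to $\pm b$. So $O(q_T)=\{\pm1\}$, and (F1) applies.

The elements $a+b$ and $a+2b$ are orthogonal generators of orders 4 and 2, with values $-\frac54$ and $-\frac12$ modulo 2. Hence $q_T\cong-q_{D_5A_1}$. This form vanishes on no nonzero element, so $D_5A_1$ has no proper even overlattice. Thus every copy of $D_5A_1$ in an even lattice is primitive. Now apply (F2). ∎

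Write $M=D\oplus\mathbb Z\alpha$, with $D\cong D_5$ and $\alpha$ a root. Being irreducible, $D$ lies in one component $C$ of $Q$. The root $\alpha$ lies in a component $C'$.

**Lemma 4.** *A triple $(Q,C,C')$ occurs if and only if $C$ is of type $D_n$ $(n\ge5)$ or $E_n$, and either $C'\ne C$ or $\operatorname{rk}C\ge7$. The isomorphism type of the triple determines the pair $(N,M)$ up to isometry.*

*Proof.* Like $M$, the lattice $D$ has no proper even overlattice, so it contains every root of $C$ in its rational span. By (F3), up to the Weyl group, it is spanned by a subdiagram of the Dynkin diagram of $C$.

The diagrams $A_n$ and $D_4$ have no subdiagram $D_5$, and $D_n$ with $n\ge5$ has exactly one. The diagram $E_n$ has two. Both lie in $E_6$, and the longest element of the Weyl group of $E_6$ exchanges their spans. So $D$ exists exactly for the stated $C$, and is unique up to the Weyl group of $C$.

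We may therefore use the usual coordinates. The roots of $D_n$ are $\pm e_i\pm e_j$. The roots of $E_8$ are those of $D_8$ and half of the vectors $(\pm\frac12,\dots,\pm\frac12)$. Inside $E_8$ we have $E_7=(e_7+e_8)^\perp$ and $E_6=\{e_6+e_8,\,e_7+e_8\}^\perp$. Put $D$ on the first five coordinates. The roots of $C$ orthogonal to $D$ are then the vectors $\pm e_i\pm e_j\in C$ with $i,j>5$. They span a lattice $C^\flat$, where
$$D_n^\flat=D_{n-5},\qquad E_6^\flat=0,\qquad E_7^\flat=A_1,\qquad E_8^\flat=A_3.$$
Thus $C'=C$ is possible exactly when $\operatorname{rk}C\ge7$.

It remains to see that $\alpha$ is unique, given $D$ and $C'$, up to Weyl group elements preserving $D$. If $C'\ne C$, use the Weyl group of $C'$. If $C'=C$, use that of $C^\flat$, which is irreducible unless $C\cong D_7$. In $D_7$, changing the signs of $e_1$ and $e_7$ preserves $D$ and exchanges the two components of $C^\flat$.

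All these Weyl groups act on $N$. By (F5), neither $N$ nor the choice among isomorphic components introduces any further freedom. ∎

The proof also gives the root lattice $R$ of $W=M^\perp$:

> $(*)$ If $C'\ne C$, replace $C$ by $C^\flat$ and $C'$ by $C'^\circ$ in $Q$. If $C'=C$, replace $C$ by $(C^\flat)^\circ$.

Table 1 lists the triples allowed by Lemma 4, with $R$ from $(*)$ and the Mordell–Weil rank $r=18-\operatorname{rk}R$. There are 30 triples, and the 30 lattices $R$ are pairwise distinct. By Lemmas 3 and 4 there are exactly 30 fibrations, of which 14, 13 and 3 have rank 0, 1 and 2.

This proves Theorem 1 except for the torsion. The last two columns of the table apply Theorem 2, which is proved in §4.

**Table 1.** "Same" means $C'=C$. A dash marks the cases where $C'$ is of type $A$.

| # | $Q$ | $C$ | $C'$ | $R$ | $r$ | $\det R/\delta$ | $G$ |
|---|---|---|---|---|---|---|---|
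| 1 | $D_{24}$ | $D_{24}$ | same | $A_1D_{17}$ | 0 | 8/8 | 0 |
| 2 | $D_{16}E_8$ | $D_{16}$ | same | $A_1D_9E_8$ | 0 | 8/8 | 0 |
| 3 | | $D_{16}$ | $E_8$ | $D_{11}E_7$ | 0 | 8/8 | 0 |
| 4 | | $E_8$ | same | $A_1D_{16}$ | 1 | 8/2 | $\mathbb Z/2$ |
| 5 | | $E_8$ | $D_{16}$ | $A_1A_3D_{14}$ | 0 | 32/8 | $\mathbb Z/2$ |
| 6 | $E_8^3$ | $E_8$ | same | $A_1E_8^2$ | 1 | 2/2 | 0 |
| 7 | | $E_8$ | $E_8$ | $A_3E_7E_8$ | 0 | 8/8 | 0 |
| 8 | $D_{12}^2$ | $D_{12}$ | same | $A_1D_5D_{12}$ | 0 | 32/8 | $\mathbb Z/2$ |
| 9 | | $D_{12}$ | $D_{12}$ | $A_1D_7D_{10}$ | 0 | 32/8 | $\mathbb Z/2$ |
| 10 | $D_{10}E_7^2$ | $D_{10}$ | same | $A_1A_3E_7^2$ | 0 | 32/8 | $\mathbb Z/2$ |
| 11 | | $D_{10}$ | $E_7$ | $D_5D_6E_7$ | 0 | 32/8 | $\mathbb Z/2$ |
| 12 | | $E_7$ | same | $D_{10}E_7$ | 1 | 8/2 | $\mathbb Z/2$ |
| 13 | | $E_7$ | $E_7$ | $A_1D_6D_{10}$ | 1 | 32/8 | $\mathbb Z/2$ |
| 14 | | $E_7$ | $D_{10}$ | $A_1^2D_8E_7$ | 1 | 32/8 | $\mathbb Z/2$ |
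| 15 | $D_8^3$ | $D_8$ | same | $A_1D_8^2$ | 1 | 32/8 | $\mathbb Z/2$ |
| 16 | | $D_8$ | $D_8$ | $A_1A_3D_6D_8$ | 0 | 128/8 | $(\mathbb Z/2)^2$ |
| 17 | $E_6^4$ | $E_6$ | $E_6$ | $A_5E_6^2$ | 1 | 54/6 | $\mathbb Z/3$ |
| 18 | $D_6^4$ | $D_6$ | $D_6$ | $A_1D_4D_6^2$ | 1 | 128/8 | $(\mathbb Z/2)^2$ |
| 19 | $A_{17}E_7$ | $E_7$ | same | $A_{17}$ | 1 | 18/2 | $\mathbb Z/3$ |
| 20 | | $E_7$ | $A_{17}$ | $A_1A_{15}$ | 2 | – | 0 |
| 21 | $A_{15}D_9$ | $D_9$ | same | $A_1^3A_{15}$ | 0 | 128/8 | $\mathbb Z/4$ |
| 22 | | $D_9$ | $A_{15}$ | $A_{13}D_4$ | 1 | – | 0 |
| 23 | $A_{11}D_7E_6$ | $D_7$ | same | $A_1A_{11}E_6$ | 0 | 72/8 | $\mathbb Z/3$ |
| 24 | | $D_7$ | $E_6$ | $A_1^2A_5A_{11}$ | 0 | 288/8 | $\mathbb Z/6$ |
| 25 | | $D_7$ | $A_{11}$ | $A_1^2A_9E_6$ | 1 | – | 0 |
| 26 | | $E_6$ | $D_7$ | $A_1A_{11}D_5$ | 1 | 96/6 | $\mathbb Z/4$ |
| 27 | | $E_6$ | $A_{11}$ | $A_9D_7$ | 2 | – | 0 |
| 28 | $A_9^2D_6$ | $D_6$ | $A_9$ | $A_7A_9$ | 2 | – | 0 |
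| 29 | $A_7^2D_5^2$ | $D_5$ | $D_5$ | $A_1A_3A_7^2$ | 0 | 512/8 | $\mathbb Z/8$ |
| 30 | | $D_5$ | $A_7$ | $A_5A_7D_5$ | 1 | – | 0 |

## 4. The torsion: proof of Theorem 2

We need one estimate. It is a form of the familiar remark that glue vectors have norm at least 4.

**Lemma 5.** *Suppose the roots of a lattice $L$ span a sublattice $K$ of finite index, with components $K_i$. Write $x\in L$ as $\sum x_i$ with $x_i\in K_i^*$. If*
$$\sum_{i:\ x_i\notin K_i}(\operatorname{rk}K_i+1)<16,$$
*then $x\in K$. In particular, $L=K$ if $\operatorname{rk}L\le7$.*

*Proof.* After subtracting an element of $K$, we may assume that each $x_i$ is shortest in its class. Then $x^2<4$ by (F4), so $x$ is zero or a root. If $\operatorname{rk}L\le 7$, the displayed sum is at most 14 for every $x$. ∎

Put $\overline R=N\cap\mathbb QR$. Since $W$ is primitive in $N$, we have $G=\overline R/R$.

**Proof of (a).** Let $S$ be the orthogonal complement of $R$ in $N$. It contains $M$ and has rank $6+r$. By (F2),
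$$\det S=\det\overline R=\det R/|G|^2.$$
So we must show that $\det S=\delta$.

For $K$ of type $D$ or $E$, the lattice $K^\circ$ has corank one in $K$. As $C'$ is not of type $A$, every component of $Q$ other than $C$ is therefore rationally spanned by roots of $M$ and of $R$. Hence the roots of $S$ outside $C$ are just those of $M$.

By $(*)$, the component $C$ is also rationally spanned by roots of $M$ and of $R$, except in the six situations below. In each of them $r=1$, and $R\cap C$ is $0$ or $A_1$. The roots of $S$ inside $C$ then span $C$ or $C^\circ$ respectively, which gives the last column.

| Situation | $R\cap C$ | Span of the roots of $S$ |
|---|---|---|
| $C'\ne C\cong D_6$ | $0$ | $D_6A_1$ |
| $C'\ne C\cong E_6$ | $0$ | $E_6A_1$ |
| $C'\ne C\cong E_7$ | $A_1$ | $D_6A_1$ |
| $C'=C\cong D_8$ | $A_1$ | $D_6A_1$ |
| $C'=C\cong E_7$ | $0$ | $E_7$ |
| $C'=C\cong E_8$ | $A_1$ | $E_7$ |

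In these situations both $S$ and the span of its roots have rank 7, so they coincide by Lemma 5. The determinants of $D_6A_1$, $E_6A_1$ and $E_7$ are 8, 6 and 2, as required.

In all other situations $r=0$. Then $S=M$ because $M$ is primitive, and $\det S=8$. ∎

**Proof of (b) and (c).** The roots of $R$ are the roots of $Q$ lying in a subspace. By (F3), $R$ is primitive in $Q$, that is, $\overline R\cap Q=R$. Hence $G$ embeds in $Q^*/Q$. If $Q$ is in list (1), this group is killed by 2 or by 3, so $G$ is elementary abelian.

Now let $Q$ be in list (2), and let $A$ be any component of type $A$. We claim that the projection $G\to A^*/A$ is injective.

Let $x\in\overline R$ have its $A$-component $x_A$ in $A$. For the last two lattices of (2), $C$ is $D_6$ or $D_5$, so $R\cap C=0$ and $x_C=0$. For the five lattices of (2), in order, the components on which $x$ can have a nonzero class are therefore
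$$E_7;\qquad D_9;\qquad D_7,\,E_6;\qquad A_9;\qquad A_7,\,D_5.$$
The sums in Lemma 5 are at most $8,10,15,10,14$. So $x\in Q\cap\overline R=R$, which proves the claim. Since $A^*/A$ is cyclic, (c) follows.

For (b), take $A=C'=\{y\in\mathbb Z^{n+1}:\sum y_i=0\}$, with $\alpha=e_1-e_2$. The roots of $A$ orthogonal to $\alpha$ have first coordinate zero. Hence so does $x_A$, for every $x\in\overline R$. The coordinates of $x_A\in A^*$ differ by integers, so they are all integers and $x_A\in A$. The injective map $G\to A^*/A$ is thus zero, and $G=0$. ∎

This completes the proofs of Theorems 2 and 1.

## 5. Comparison with the original

1. Table 1 agrees with Table 1 of the May 2011 version of [BL] except in row 13, where the torsion is printed there as $0$. That is a misprint. Both §6.4.1 of [BL] and their Weierstrass model with parameter $r$ give $\mathbb Z/2$.

2. In row 20, that version deduces $G=0$ from the assertion that $A_1A_{15}$ has no overlattice. It does have one, since the class of order 2 in $A_{15}^*/A_{15}$ has norm 4. The conclusion is correct by Theorem 2(b).

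3. In case (a), the Mordell–Weil lattice has determinant $\det W/\det\overline R=8/\delta$. So in the ten such fibrations of rank one, a generator has height $1$, $4/3$ or $4$, according as $\delta=8$, $6$ or $2$. All ten values agree with those that [BL] compute from Weierstrass equations, which gives an independent check.

## Appendix: the transcendental lattice

For completeness we verify Bertin's result, using the model of [BL, §7.1]. Put $k=2-Z-1/Z$, $U=-XY$ and $V=Y(U-1)$. The equation of $Y_2$ becomes
$$V^2-kUV=U(U-1)^2,$$
with discriminant $k^2(k^2-16)$. Over the $k$-line, the singular fibres are $I_2,I_1,I_1,I_8$ at $k=0,4,-4,\infty$.

The double cover $Z\mapsto k$ is branched at $0$ and $4$. Over the $Z$-line the singular fibres are thus $2I_8,I_4,I_2,2I_1$. Their components and the zero section span a lattice of rank 20 and absolute determinant 512. So the Picard number is 20 and the Mordell–Weil group $MW$ is finite.

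For the section $P=(Z,Z-1)$, the duplication formula gives $U(2P)=1$ and $U(4P)=0$, so $P$ has order 8. Hence $\det T=512/|MW|^2$ is 8 or 2. No even positive binary lattice has determinant 2, and the only one of determinant 8 is $\langle2\rangle\oplus\langle4\rangle$.
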